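# All-or-nothing revivals in uniform spin chains and the recovery of entanglement in the dipole-facilitated model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dichotomy for uniform product states of translation-invariant spin chains. Either all rings revive perfectly at a common time, or the fidelity is exponentially small in the size at every fixed positive time and only finitely many rings ever revive. One small ring with incommensurate energies certifies the second case, without integrability or numerics. It follows that the GHZ revivals of the dipole-facilitated model and the Néel revivals of the PXP model are imperfect at every time in the thermodynamic limit, even locally. With finitely many distinct couplings, perfect revivals of any configuration have bounded period and obey an area law. A sign-reversed dipole constraint with size-dependent couplings escapes this restriction: it carries a Bell pair across a chain of any length and returns it exactly.

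---

An isolated many-body system prepared in a simple state is expected to become entangled and not to come back. Rydberg chains defy this expectation for several oscillation periods [1,2], deformations of their Hamiltonian make the return almost perfect [3], and some designed models return exactly [4]. For most models, however, the evidence for a revival comes from a few small sizes. This raises the question of what a small system can prove about a large one.

Kinetic constraints are a common source of revivals. Chen and Yao introduced a dipole-facilitated model (DFM) in which a Bell state and a Greenberger–Horne–Zeilinger (GHZ) state are each split between two disconnected subspaces [5]. From simulations of eight sites, they concluded that spreading entanglement is spontaneously recovered and that the GHZ state revives perfectly. Existing theory does not decide such claims. Alhambra, Anshu and Wilming showed that revivals with at most polynomial period imply scars [6]. They also bounded the fidelity of a uniform product state by a stretched exponential in the size, provided the state of one site has changed, which they established at short times. Other exact results constrain scar towers [7,8] or solve an approximation to the PXP dynamics [9].

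In this Letter we prove that one ring which fails to revive at a given time forces an exponentially small fidelity on all large rings at that time. A second result bounds the possible periods, and the two together give a dichotomy for every uniform chain. We apply it to the DFM and to the three models with which Ref. [5] compares it. We then modify the constraint so that the recovery is exact at every size.

The DFM on a ring of $L=2N$ spins is

$$
H_{\rm df}=\sum_{i=1}^{L}\left(Q_iP_{i+1}X_{i+2}+X_iP_{i+1}Q_{i+2}\right),\tag{1}
$$

where $X$ flips a spin and $Q$, $P$ project on up and down. The subspace $\mathcal L$ with all even spins down is invariant, and so is the subspace $\mathcal R$ with all odd spins down [5]. On either one, the $N$ remaining spins evolve under the Fredrickson–Andersen [10] Hamiltonian

$$
H_{\rm FA}=\sum_{j=1}^{N}\left(Q_jX_{j+1}+X_jQ_{j+1}\right).\tag{2}
$$

The rest of the Hilbert space is not a single subspace, contrary to Ref. [5]. A flip splits a distance $r$ between consecutive up spins into $2$ and $r-2$, or undoes such a split. The number of odd distances is therefore conserved, and it takes every even value up to $L$. Only $\mathcal L$ and $\mathcal R$ are needed below.

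Both diagnostics of Ref. [5] reduce to return amplitudes of Eq. (2). The GHZ state is the sum of the two Néel states, so its fidelity equals that of the all-up state under $H_{\rm FA}$. The Bell state has one up spin shared by two neighboring sites. Their reduced state $\rho$ never has weight on $\uparrow\uparrow$, so Wootters' formula [11] gives the concurrence $C=2|\rho_{\uparrow\downarrow,\downarrow\uparrow}|$. The two branches interfere only when all other spins are down. Hence

$$
C(t)=|f_N(t)|^2,\tag{3}
$$

where $f_N$ is the return amplitude of a single up spin under $H_{\rm FA}$.

Now consider any Hamiltonian $H_N=\sum_{j=1}^N h_{j,j+1}$ on a ring of $N\ge3$ finite-dimensional sites, with a fixed Hermitian $h$. Finite-range interactions and periodic initial patterns are included by grouping sites into cells. Write

$$
h=\sum_\alpha J_\alpha A_\alpha\otimes B_\alpha,\qquad J_\alpha>0,\quad \|A_\alpha\|,\|B_\alpha\|\le1,\quad J=\sum_\alpha J_\alpha .
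$$

For a unit vector $v$, let

$$
G_N(t)=\langle v^{\otimes N}|e^{-iH_Nt}|v^{\otimes N}\rangle,\qquad F_N(t)=|G_N(t)|.
$$

We say that the ring *revives* at $t>0$ if $F_N(t)=1$. Our main result is the following inequality.

*If $F_m(t)=1-\epsilon<1$ on one ring $m\ge3$, then on every ring $N\ge3$,*

$$
F_N(t)\le S\exp\left[-\frac{N-2}{m}\,e^{-15(2S/\epsilon)^4}\right],\qquad S=e^{2Jt}.\tag{4}
$$

The proof writes $G_N$ as a power sum of eigenvalues that do not depend on $N$. If the leading eigenvalue has modulus close to one, the others must be small, because otherwise the sum would exceed one on some ring.

We use a continuous-time form of the boundary quantum transfer matrix [12]. A *history* $\xi$ is a finite set of pairs $(s,\alpha)$ with $s\in[0,t]$. We integrate over the ordered times of a history and sum over its labels, with weight $\prod J_\alpha$. The total measure of all histories is $e^{Jt}$. Define

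$$
W(\xi,\xi')=(-i)^{|\xi'|}\,\Big\langle v\Big|\,\mathcal T\prod_{(s,\alpha)\in\xi}B_\alpha\prod_{(s,\alpha)\in\xi'}A_\alpha\,\Big|v\Big\rangle,\tag{5}
$$

where $\mathcal T$ orders all factors by time. Since $|W|\le1$, this kernel defines a Hilbert–Schmidt operator with $\|W\|_2^2\le S$.

In the absolutely convergent Dyson series of $e^{-iH_Nt}$, collect the events on bond $(j,j+1)$ into a history $\xi_j$. Site $j$ receives the $B$ operators of $\xi_{j-1}$ and the $A$ operators of $\xi_j$, and the expectation factorizes over sites. Thus

$$
G_N=\int\prod_{j=1}^N W(\xi_{j-1},\xi_j)\,d\xi_j={\rm Tr}\,W^N=\sum_{k\ge0}\Lambda_k^N,\qquad \sum_{k\ge0}|\Lambda_k|^2\le S .\tag{6}
$$

Here $\xi_0=\xi_N$, and the $\Lambda_k$ are the eigenvalues of $W$ with algebraic multiplicity, in order of decreasing modulus. The last equality and the bound are Lidskii's theorem and the Schur–Weyl eigenvalue inequality [13].

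We also need a one-sided power-sum inequality due to Lagarias, Montgomery and Odlyzko [14]. Let $z_1\neq0$, $|z_k|\le|z_1|$ and $M=\sum_{k\ge1}|z_k/z_1|<\infty$. Then

$$
{\rm Re}\sum_{k\ge1}z_k^n\ \ge\ \frac{|z_1|^n}{8}\qquad\text{for some integer }1\le n\le25M.\tag{7}
$$

We recall the short argument. Rescale so that $|z_1|=1$, and put

$$
n_0=\lceil24M\rceil,\qquad w_n=1-\frac{n}{n_0+1},\qquad \Phi(z)={\rm Re}\sum_{n=1}^{n_0}w_nz^n .
$$

On the unit circle $1+2\Phi$ is the Fejér kernel, so $\Phi\ge-1/2$ on the disc. For $|z|\le1/3$, the geometric series gives $|\Phi|\le3|z|/2$. Hence $\Phi(z)\ge-3|z|/2$ throughout the disc. Using $\Phi(1)=n_0/2$, we obtain

$$
\sum_{n=1}^{n_0}w_n(1+{\rm Re}\,z_1^n)\,{\rm Re}\sum_kz_k^n
=\sum_k\left[\Phi(z_k)+\tfrac12\Phi(z_kz_1)+\tfrac12\Phi(z_k\bar z_1)\right]
\ge\frac{n_0}{4}-3M\ge\frac{n_0}{8}.
$$

The weights on the left are nonnegative and sum to at most $n_0$, which proves Eq. (7).

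We can now prove Eq. (4), assuming $\Lambda_0\ne0$ since otherwise $G_N=0$. First, $|\Lambda_0|\le1$. Indeed, Eq. (7) applied to the numbers $\Lambda_k^r$ gives $F_{rn}\ge|\Lambda_0|^{rn}/8$ for some $n\ge1$, and this would exceed one for large $r$ if $|\Lambda_0|>1$.

Let $\theta=\arg\Lambda_0$ and define

$$
z_k=(e^{-i\theta}\Lambda_k)^m,\qquad z_0=1-\eta,\qquad s_n=\sum_{k\ge1}z_k^n,\qquad x=\frac{2S}{\epsilon}\ge2 .
$$

Unitarity on the ring of $mn$ sites gives

$$
{\rm Re}\,s_n={\rm Re}\left(e^{-imn\theta}G_{mn}\right)-(1-\eta)^n\le n\eta .\tag{8}
$$

We claim that $\eta\ge e^{-15x^4}$. This is clear if $\eta\ge\epsilon/2\ge1/x$, so suppose $\eta<\epsilon/2$. Then $|s_1|\ge1-\eta-F_m>\epsilon/2$. On the other hand, $m\ge3$ implies

$$
|s_1|\le\sum_{k\ge1}|z_k|\le S|\Lambda_1|^{m-2}\le S|z_1|^{1/3}.
$$

It follows that $|z_1|\ge x^{-3}$ and $M\le S|z_1|^{-2/3}\le x^3/2$. Equations (7) and (8) now give $\eta\ge x^{-3n}/(8n)$ for some $n\le13x^3$. Therefore

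$$
\ln(1/\eta)\le39x^3\ln x+\ln(104x^3)\le15x^4,
$$

where we used $\ln x\le x/e$ and $x\ge2$. This proves the claim. Finally, $F_N\le S|\Lambda_0|^{N-2}$ and $|\Lambda_0|\le e^{-\eta/m}$, which is Eq. (4).

The proof is unchanged if the bra in $G_N$ is a different uniform product state. A related link between unitarity and a single nonzero eigenvalue appears for matrix product unitaries [15]. There, an equality at all sizes is the hypothesis, whereas here it is a conclusion.

Equation (4) concerns a fixed time and leaves room for revivals whose period grows with the size. Our second result excludes them, and it does not need translation invariance.

*Fix a finite set of Hermitian two-site terms. Consider all rings, of all sizes, built from these terms in any arrangement, and all basis configurations that revive without being eigenstates. Their first revival times form a finite set.*

The arithmetic follows Godsil's treatment of quantum walks on graphs of bounded degree [16]. The additional difficulty here is that the norm of a many-body Hamiltonian grows with the size.

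Let $\psi$ be such a configuration and $E_1,\dots,E_D$ its distinct energies, with $D\ge2$. The first revival occurs at $2\pi/\delta$, where $\delta$ generates the additive group of energy differences. Thus $E_a=E_1+k_a\delta$ with distinct integers $k_a$, and $\delta$ is an integer combination of the $E_a$.

Let $\mathbb K$ be the field generated by the matrix entries of the allowed terms. The $E_a$ are the roots of the minimal polynomial of $H$ on $\psi$, which has coefficients in $\mathbb K$. The symmetric expression $\sum_{a,b}(E_a-E_b)^2$ therefore lies in $\mathbb K$. It is a nonzero integer multiple of $\delta^2$, so $\delta^2\in\mathbb K$.

We next bound all conjugates of $\delta$. Call a site *excited* if it differs from $\psi$, and write

$$
H\psi=\bar E\psi+\sum_I\chi_I,
$$

where $I$ runs over sites and bonds and $\chi_I$ has exactly the sites of $I$ excited. Call $I$ *active* if $\chi_I\ne0$.

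Suppose that $n$ active sets are pairwise separated by at least two sites. Let $\Xi$ be the state that carries the normalized $\chi_I$ on these sets and agrees with $\psi$ elsewhere. Terms of $H$ that touch different sets have disjoint supports. Consequently $\langle\Xi|H^j|\psi\rangle=0$ for $j<n$, while $\langle\Xi|H^n|\psi\rangle=n!\prod\|\chi_I\|\ne0$. This forces $n<D$. Each set is too close to at most $13$ sets, itself included, so a greedy choice shows that there are at most $13D$ active sets.

The eigenvector $u_a=\prod_{b\ne a}(H-E_b)\psi$ contains only configurations with at most $2D$ excited sites. Consider the column of $H-\bar E$ belonging to such a configuration. Its diagonal entry receives contributions only from the at most $4D$ bonds that touch excited sites. An off-diagonal entry that changes a set $I$ vanishes unless $I$ is active, or contains or adjoins an excited site. The column thus consists of $O(D)$ signed entries of the allowed terms, with a constant that depends only on the local dimension.

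Let $\sigma$ be any embedding of $\mathbb K(E_1,\dots,E_D)$ in $\mathbb C$, and let $b_\sigma$ be the largest modulus of $\sigma$ on the entries of the allowed terms. The vector $\sigma u_a$ is an eigenvector of $\sigma H$ with the same support as $u_a$. Taking $\ell^1$ norms gives $|\sigma E_a-\sigma\bar E|\le cDb_\sigma$. Two of the $k_a$ differ by at least $D-1\ge D/2$, so

$$
|\sigma\delta|\le4c\,b_\sigma,\tag{9}
$$

independently of the ring and the configuration.

To conclude, write $\mathbb K$ as a finite extension of $\mathbb Q(y)$, where $y=(y_1,\dots,y_p)$ is algebraically independent and $p=0$ is allowed. Choose a nonzero $g\in\mathbb Z[y]$ such that $g$ times each allowed entry is integral over $\mathbb Z[y]$. Then $gE_a$ and $g\delta$ are integral as well. The characteristic polynomial of $(g\delta)^2$ over $\mathbb Q(y)$ therefore has fixed degree and coefficients in $\mathbb Z[y]$.

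Substitute an algebraically independent point $z\in\mathbb C^p$ for $y$. The roots become the numbers $\sigma(g\delta)^2$, where $\sigma$ extends this substitution. Integrality bounds $|g(z)|b_\sigma$ by a fixed power of $2+|z|$, and Eq. (9) does the same for the roots. Such points $z$ are dense. By Cauchy's estimates, the coefficients of the characteristic polynomial are then polynomials of bounded degree with bounded integer coefficients. Only finitely many values of $\delta$ remain, as claimed.

A reviving configuration therefore explores its whole orbit within a time that does not depend on the size. Each cut bond generates entropy at a bounded rate [17], so every interval obeys an area law at all times. By the Lieb–Robinson bound [18], correlations remain exponentially small beyond a fixed distance. The same applies to each branch of a superposition of configurations from disconnected subspaces, since the superposition revives only if every branch does.

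The two results combine into the announced dichotomy.

*For every $h$ and $v$, exactly one of the following holds.*

*(a) All rings $N\ge3$ revive at a common time.*

*(b) Only finitely many rings revive at any time at all. The fidelity decays exponentially in $N$, uniformly on compact intervals of positive times. In the infinite chain, the state of a single site differs from $v$ at every $t>0$.*

To see this, suppose that (a) fails. For each $t>0$ some ring has $F_m(t)<1$, and by continuity this persists near $t$. Equation (4) and compactness give the uniform decay.

Next choose a local basis containing $v$. Every reviving ring revives at one of the finitely many times of the second result, or at $t=1$ if $v^{\otimes N}$ is an eigenstate. At each of these times, Eq. (4) leaves only finitely many reviving rings.

Lastly, let $p_N(t)$ be the probability that a given site is not in $v$, so that $1-F_N^2\le Np_N$. The Lieb–Robinson bound makes $p_N(t)$ converge exponentially fast to $p_\infty(t)$. If $p_\infty(t)$ vanished, $F_N(t)$ would tend to one, a contradiction.

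Case (a) does occur, for instance in the spin-1 XY model [4]. To establish case (b), it suffices to find one ring on which the state contains two energy differences with an irrational ratio.

For the DFM, the ring $L=8$ simulated in Ref. [5] does this. At $N=4$, let $|4\rangle$, $|3\rangle$ and $|1\rangle$ be the normalized uniform superpositions with four, three and one up spins. Let $|2\rangle$ and $|2'\rangle$ be those with two adjacent and two opposite up spins. Then

$$
H_{\rm FA}|4\rangle=4|3\rangle,\qquad
H_{\rm FA}|3\rangle=4|4\rangle+2|2\rangle+2\sqrt2\,|2'\rangle,\qquad
H_{\rm FA}|1\rangle=2|2\rangle .
$$

On the span of $|3\rangle$ and $|1\rangle$, the operator $H_{\rm FA}^2$ is $\begin{pmatrix}28&4\\4&4\end{pmatrix}$. Its eigenvalues are $E_\pm^2=16\pm4\sqrt{10}$, and

$$
G_4(t)=\frac13\left[1+\Big(1+\frac{2}{\sqrt{10}}\Big)\cos E_+t+\Big(1-\frac{2}{\sqrt{10}}\Big)\cos E_-t\right].\tag{10}
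$$

The ratio $E_+/E_-=(4+\sqrt{10})/\sqrt6\approx2.92$ is irrational, so this ring never revives. The ratio is close to $3$, however, and Eq. (10) is about $0.998$ at $t=6\pi/E_+$, which explains why the revivals look perfect.

The GHZ state of the DFM thus belongs to case (b). Its fidelity is exponentially small in $L$ at each fixed $t>0$, and only finitely many sizes revive. The bound also covers slowly growing times. Liouville's inequality for the algebraic number $E_+/E_-$, whose degree is at most four, gives $1-F_4(t)\ge c\,t^{-6}$ for $t\ge t_0>0$. With $J=2$, Eq. (4) then yields a GHZ fidelity of at most $\exp(-L^{1-o(1)})$ throughout $t_0\le t\le\frac1{17}\ln\ln L$.

The three reference models of Ref. [5] are decided in the same way, each on a ring of three cells.

For the PXP model $\sum_iP_{i-1}X_iP_{i+1}$ on six spins, the sum of the two Néel states generates a four-state chain. Its other members have two up spins on one sublattice, one up spin, and a combination of the vacuum with antipodal pairs. The hoppings are $\sqrt3$, $2$ and $\sqrt8$, so $E^2=(15\pm\sqrt{129})/2$.

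For the East model at its Rokhsar–Kivelson point, $\sum_jQ_j(1-X_{j+1})$, the all-up state of three spins generates a chain with diagonal $(3,2,1)$ and hoppings $(-\sqrt3,-1)$. The energies are $0$ and $3\pm\sqrt2$.

For the Heisenberg model, written as a sum of swaps on six spins, group the configurations of zero magnetization by whether they have six, four or two domain walls. The Hamiltonian acts on these classes with rows $(0,6,0)$, $(1,4,1)$ and $(0,2,4)$. The energies are $6$ and $1\pm\sqrt5$.

Each matrix is tridiagonal with nonzero hoppings, so all listed energies occur in the initial product state, and in each case they are incommensurate. All three quenches belong to case (b). In particular, the Néel state of the infinite PXP chain never returns exactly, even on a single cell. We know of no earlier proof of this statement for all times.

The Bell state of the DFM is not uniform, but Eq. (3) can be bounded directly. For $N\ge4$, let $a_q$, $b_q$ and $c_q$ be the normalized plane waves of one, two and three consecutive up spins, with phases referred to the center of the block. With $\gamma=2\cos(q/2)$,

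$$
H_{\rm FA}\,a_q=\gamma\, b_q,\qquad H_{\rm FA}\,b_q=\gamma\,(a_q+c_q).
$$

The second and fourth energy moments of $a_q$ are therefore $\gamma^2$ and $2\gamma^4$. Every flip changes the parity of the number of up spins, so the energy distribution is even. Taylor's bounds on the cosine give

$$
1-\frac{(\gamma t)^2}{2}\le\langle a_q|e^{-iH_{\rm FA}t}|a_q\rangle\le1-\frac{(\gamma t)^2}{2}+\frac{(\gamma t)^4}{12}.
$$

The amplitude $f_N$ is the average of the middle term over $q$. As $N\to\infty$, $|\gamma|$ has density at least $1/\pi$ on $[0,2]$. For $t\ge1$, the modes with $|\gamma|t\le2$ alone contribute at least $4/(5\pi t)$ to $1-f_N$ and $8/(3\pi t)$ to $1+f_N$ in this limit. Hence

$$
\limsup_{L\to\infty}C(t)\le1-\frac{4}{5\pi t}\qquad(t\ge1).\tag{11}
$$

Exact recovery fails at finite sizes too. If the single up spin revives, each of its energies is a multiple of $\delta/2$, because the energy distribution is even. Since $\delta^2\in\mathbb Q$, each $E^2$ is a rational algebraic integer, hence an integer. Then $E^4\ge E^2$, which requires $2\gamma^4\ge\gamma^2$ for every momentum. For $N\ge9$, some momentum has $0<\gamma^2\le4\sin^2(\pi/N)<1/2$, a contradiction. For $N=4$, the irrational values $E_\pm^2$ occur. The concurrence therefore never returns to one for $L=8$ or for any even $L\ge18$.

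The entanglement cradle envisaged in Ref. [5] can nevertheless be built at every size, if the couplings may depend on the size. Take an open chain of $2N$ spins, count spins beyond its ends as down, and reverse the sign of one dipole term:

$$
H_{\rm cr}=\sum_{i=1}^{2N}\kappa_{\lceil i/2\rceil}\,X_i\left(Q_{i-2}P_{i-1}-P_{i+1}Q_{i+2}\right),\qquad \kappa_j=\frac{\sqrt{j(N+1-j)}}{N}\le1 .\tag{12}
$$

This combines the mirror-inverting couplings of Refs. [19] with Kay's domain-wall mapping [20]. The subspaces $\mathcal L$ and $\mathcal R$ remain invariant, and on each the Hamiltonian is $\sum_j\kappa_jX_j(Q_{j-1}-Q_{j+1})$. A flip now only moves a domain wall between two of the $N+1$ bonds. The amplitude is $+\kappa_j$ for the right end of an up domain and $-\kappa_j$ for its left end. Multiplying each configuration by $-1$ to the sum of the positions of its left ends removes these signs.

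The walls are then free fermions with single-particle Hamiltonian $(2/N)S^x$, where $S^x$ belongs to a spin $N/2$. Their number is even, so the evolution at $t=\pi N$ is the identity on all of $\mathcal L+\mathcal R$. An up spin at the left end corresponds to two fermions in the highest-weight state of total spin $N-1$. For a Bell pair on the first two sites, Eq. (3) becomes

$$
C(t)=\cos^{4N-4}(t/N).\tag{13}
$$

At $t=\pi N/2$ the walls are mirrored and the pair sits on the last two sites. At $t=\pi N$ it is back. The unbounded period shows that the finite set of couplings in our second result cannot be dispensed with.

Before closing, we note the limits of these results. Equation (4) is proved for product states in one dimension. Its rate is doubly exponentially small in $t$, and we do not claim that this dependence is optimal. Approximate revivals of local observables are fully compatible with case (b), as are the late recurrences of any finite ring. We have not listed the finitely many sizes at which the GHZ state revives, and we have not treated the noise studied in Ref. [5].

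In summary, a uniform product state of a uniform chain revives either on all rings at once or on at most finitely many, and one small ring can certify the latter. For the DFM, the GHZ fidelity decays exponentially with size, and the Bell concurrence is not fully recovered in long chains. Spreading entanglement over an arbitrary distance and recovering it exactly requires an unbounded set of couplings, and a sign-reversed dipole constraint with such couplings achieves it.

---

[1] H. Bernien *et al.*, Nature **551**, 579 (2017).

[2] C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papić, Nat. Phys. **14**, 745 (2018).

[3] S. Choi *et al.*, Phys. Rev. Lett. **122**, 220603 (2019).

[4] M. Schecter and T. Iadecola, Phys. Rev. Lett. **123**, 147201 (2019).

[5] G. Chen and Y. Yao, arXiv:2303.10582.

[6] Á. M. Alhambra, A. Anshu, and H. Wilming, Phys. Rev. B **101**, 205107 (2020).

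[7] N. O'Dea and A. Sriram, *Entanglement oscillations from many-body quantum scars*, Phys. Rev. Lett. (2025).

[8] N. O'Dea, L. Gioia, S. Moudgalya, and O. I. Motrunich, arXiv:2601.14206.

[9] S. Pandey and Y. Bar Lev, arXiv:2611.36263.

[10] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

[11] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[12] F. Andraschko and J. Sirker, Phys. Rev. B **89**, 125120 (2014); L. Piroli, B. Pozsgay, and E. Vernier, arXiv:1803.04380.

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005).

[14] J. C. Lagarias, H. L. Montgomery, and A. M. Odlyzko, Invent. Math. **54**, 271 (1979).

[15] J. I. Cirac, D. Pérez-García, N. Schuch, and F. Verstraete, J. Stat. Mech. (2017) 083105.

[16] C. Godsil, *When can perfect state transfer occur?*, arXiv:1011.0231.

[17] K. Van Acoleyen, M. Mariën, and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013).

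[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[19] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004); C. Albanese, M. Christandl, N. Datta, and A. Ekert, Phys. Rev. Lett. **93**, 230502 (2004).

[20] A. Kay, Phys. Rev. Lett. **98**, 010501 (2007).
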